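\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\sH{\mathsf{H}}
\def\sD{\mathsf{D}}
\def\Ent{\mathrm{Ent}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\eps{\varepsilon}
\def\ub{\bar u}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\noindent{\it Proof: }}{\hfill$\diamondsuit$\par\medskip}

\title{The exact rate of convergence of the Adaptive Biasing Force method, with one or several channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential rate at which the adaptive biasing force (ABF) method converges, for the original dynamics and for the bi-channel model of Leli\`evre and Minoukadeh. For that model, convergence was known when the spectral gap of the free-energy biased motion in the channels exceeds a threshold depending on the initial condition. We remove this assumption. For square integrable initial conditions, the distance to equilibrium decays at rate $\min\{\gamma,4\pi^2\}$, where $\gamma>0$ is the spectral gap of the linearized equation, and this rate is attained. The reaction coordinate may have any dimension. We then bound $\gamma$ from below using only the measures conditioned to a channel, the weights of the channels, and the region where they communicate. For a scalar reaction coordinate we also obtain an entropy estimate with explicit constants, valid at all times. These bounds hold for the original dynamics as well, and show that a high barrier between the channels need not slow it down.
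\end{abstract}

\section{Introduction}

At unit temperature, the equilibrium of a molecular system with potential energy $V$ is the probability measure proportional to $e^{-V}$. The overdamped Langevin dynamics samples this measure, but does so slowly when it is multimodal. A common remedy is to choose a reaction coordinate $\xi$ and to flatten the energy landscape along it. In this paper positions are written $(x,y)\in\T^d\times\cY$, where $\T=\R/\mathbb Z$ and $\cY$ is $\R^{d'}$ or $\T^{d'}$, and $\xi(x,y)=x$. The free energy and the conditional equilibrium measures are
\begin{equation}\label{eq:A}
A(x)=-\ln\int e^{-V(x,y)}\,dy,\qquad \mu_x(dy)=e^{A(x)-V(x,y)}\,dy .
\end{equation}
The mean force $\nabla A(x)$ is the average of $\nabla_xV$ under $\mu_x$.

\subsection{The adaptive biasing force dynamics}

The ABF method~\cite{DP,HC} replaces the unknown mean force by the same average, taken under the current law of the process:
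\begin{equation}\label{eq:abf}
\left\{
\begin{aligned}
dX_t&=\big(-\nabla_xV(X_t,Y_t)+\Gamma_t(X_t)\big)\,dt+\sqrt2\,dW_t,\\
dY_t&=-\nabla_yV(X_t,Y_t)\,dt+\sqrt2\,dW'_t,\\
\Gamma_t(x)&=\E\big[\nabla_xV(X_t,Y_t)\,\big|\,X_t=x\big],
\end{aligned}\right.
\end{equation}
with $W$, $W'$ independent Brownian motions. The measure $\mu=dx\,\mu_x(dy)$ is stationary, with $\Gamma=\nabla A$. The law of $X_t$ solves the heat equation, and so relaxes at rate $4\pi^2$. Well-posedness and particle approximations are studied in~\cite{JLR}.

\subsection{Known rates, and the question of their optimality}

Suppose that every $\mu_x$ satisfies a logarithmic Sobolev inequality (LSI) with constant $\rho$. Leli\`evre, Rousset and Stoltz~\cite{LRS} proved that the relative entropy then decays essentially like $\exp(-2\min\{\rho,4\pi^2\}t)$. This was extended to vectorial reaction coordinates and to projected variants by Alrachid and Leli\`evre~\cite{AL} and by Leli\`evre, Maurin and Monmarch\'e~\cite{LMM}. The latter authors raise the question of the sharpness of their rates.

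If, for some values of $x$, the system can lie in several channels separated by high barriers, then $\rho$ is exponentially small. Leli\`evre and Minoukadeh~\cite{LM} studied this situation on a simplified model with $d=1$, in which the channel is a discrete variable. They obtained a rate that involves only the LSI constant $\rho$ \emph{within} a channel and the spectral gap $\theta$ of the free-energy biased motion along the channels. Their theorem requires $\theta$ to exceed a threshold $\theta_{\min}$, and their rate tends to zero as $\theta\to\theta_{\min}$. They left open the case of the dynamics~\eqref{eq:abf} itself.

We remove the threshold, find the optimal rate, and treat~\eqref{eq:abf} together with the bi-channel model. The starting point is a term of the entropy dissipation that~\cite{LRS,LM} discard by the Cauchy--Schwarz inequality, namely the conditional variance of the $x$-derivative of the log-density. This term forces the populations of the channels to vary with $x$ as they do at equilibrium. It therefore propagates equilibrium from the region where the channels communicate to the region where they do not.

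Several ingredients come from earlier work. The splitting of the entropy is that of~\cite{LRS}, and Lemma~\ref{lem:fibre} is essentially in~\cite{LM}. With the extra term kept, the dissipation is a one-marginal analogue of the projected Fisher information of Conforti, Lacker and Pal~\cite{CLP}. Projected LSIs for their two-marginal dynamics are proved in~\cite{CLP,FSZ}. Combining a global entropy inequality with the spectral gap of the linearization is a familiar strategy for non-linear diffusions, see for instance~\cite{BBDGV}. Our lower bound on the gap is a two-scale argument in the spirit of~\cite{GOVW,L}.

Section~\ref{sec:results} describes the models, states the results and gives three examples. Section~\ref{sec:proof} contains the proofs.

\section{The two models and statement of the main results}\label{sec:results}

\subsection{Channels and hypotheses}

In both models the state is $(x,z)\in\T^d\times\cZ$, and $\cZ$ is divided into channels $\cZ_i$.

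In the \emph{original dynamics}~\eqref{eq:abf}, $\cZ=\cY$. The channels are finitely many disjoint non-empty open sets that cover $\cY$ up to a null set. They serve only to state the hypotheses, and a single channel is allowed.

In the \emph{bi-channel model} of~\cite{LM}, $\cZ=\cY\times\{0,1\}$, $\cZ_i=\cY\times\{i\}$ and $V(x,y,i)=V_i(x,y)$. The position follows~\eqref{eq:abf} with the potential $V_{I_t}$, and the index $I_t$ switches to $1-I_t$ at rate $\lambda\mathbf 1_S(X_t)$ for some set $S\subset\T^d$. The integral in~\eqref{eq:A}, assumed finite, then includes a sum over $i$. For any function $g$ we write $g_i=g(\cdot,\cdot,i)$.

Let $q_i(x)=\mu_x(\cZ_i)$ be the weight of channel $i$, and $\mu_{x,i}$ the measure $\mu_x$ conditioned to $\cZ_i$. A probability measure $\nu$ satisfies LSI($\rho$) if, for all $g$,
$$\Ent_\nu(g^2):=\nu(g^2\ln g^2)-\nu(g^2)\ln\nu(g^2)\le\frac2\rho\,\nu(|\nabla_yg|^2).$$
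We make three hypotheses.

\medskip
\noindent{\bf [H1]} $\lambda>0$, and $S\subset\T^d$ has positive measure. For $x\in S$, we have $V_0(x,\cdot)=V_1(x,\cdot)$ in the bi-channel model, and $2\lambda\Var_{\mu_x}(g)\le\mu_x(|\nabla_yg|^2)$ for all $g$ in the original dynamics.

\smallskip
\noindent{\bf [H2]} $V$ is $C^2$, the operator norm of $\nabla_y\nabla_xV$ is at most $M$, and $|\mu_{x,i}(\nabla_xV)|\le C$ for all $x$ and $i$.

\smallskip
\noindent{\bf [H3]} Every $\mu_{x,i}$ satisfies LSI($\rho$), with $\rho>0$.
\medskip

For the bi-channel model these are the hypotheses [H1]--[H3] of~\cite{LM}. For the original dynamics with $\cY=\T^{d'}$ and a single channel, they hold for every $C^2$ potential. We set
$$R=C+M\rho^{-1/2},\qquad B=-\ln\min_{x,i}q_i(x).$$

Finally, let $\rho_*$ be the supremum of the $r>0$ for which there is a constant $B_r$ such that
\begin{equation}\label{eq:def}
\Ent_{\mu_x}(g^2)\le\frac2r\,\mu_x(|\nabla_yg|^2)+B_r\,\mu_x(g^2)\qquad\text{for all $x$ and $g$.}
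\end{equation}
Lemma~\ref{lem:fibre} shows that $\rho_*\ge\rho$. If $\cY=\T^{d'}$, then $\rho_*=\infty$ by the Sobolev inequality.

\subsection{The Fokker--Planck equation and the entropies}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2=L^2(\mu)$, and $H^1$ for the space of $g\in L^2$ with $\nabla g\in L^2$. Set
$$\Pi g(x)=\mu_x\big(g(x,\cdot)\big),\qquad f=\nabla_xV-\nabla A,\qquad \cE(g)=\|\nabla g\|^2+\cJ(g).$$
Here $\cJ=0$ for the original dynamics, and $\cJ(g)=\frac\lambda2\int_S\Pi|g_0-g_1|^2dx$ for the bi-channel model. Thus $\cE$ is the Dirichlet form of the dynamics biased by the exact free energy. A quadratic form and its bilinear form are denoted by the same letter.

Let $u(t)$ be the density of the law of the process with respect to $\mu$. The Fokker--Planck equation reads, for test functions $\varphi$,
\begin{equation}\label{eq:FP}
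\frac d{dt}\langle u,\varphi\rangle=-\cE(u,\varphi)+\langle u,b\cdot\nabla_x\varphi\rangle,\qquad b=\Gamma_t-\nabla A=\frac{\Pi(fu)}{\Pi u}.
\end{equation}
Test functions depending only on $x$ show that the marginal $\ub=\Pi u$ solves $\partial_t\ub=\Delta\ub$. Let $v=u/\ub$ be the conditional density. The total, macroscopic and microscopic entropies are
$$E=\int u\ln u\,d\mu=E_M+E_m,\qquad E_M=\int_{\T^d}\ub\ln\ub\,dx,\qquad E_m=\int_{\T^d}\ub\,\Pi(v\ln v)\,dx .$$

\begin{definition}
A solution of~\eqref{eq:FP}, made of probability densities, is \emph{regular} if $E$ is finite and continuous on $[0,\infty)$, locally absolutely continuous on $(0,\infty)$, and, for almost every $t$, $\sqrt u\in H^1$ and
\begin{equation}\label{eq:reg}
\frac{dE}{dt}\le-4\cE(\sqrt u)+\int b\cdot\nabla_xu\,d\mu .
\end{equation}
It is an \emph{$L^2$ solution} if $u\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ and $\ub(0)$ is positive and $C^1$.
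\end{definition}

Inequality~\eqref{eq:reg} is what one gets by taking $\varphi=\ln u$ in~\eqref{eq:FP}, a computation whose validity is a standing assumption in~\cite{LM,LMM}. For $L^2$ solutions we prove both existence and regularity.

\subsection{The linearized spectral gap}

Let $H^1_\perp=\{g\in H^1:\Pi g=0\}$, and define
\begin{equation}\label{eq:gamma}
\cQ(g)=\|\nabla_xg-\Pi\nabla_xg\|^2+\|\nabla_yg\|^2+\cJ(g),\qquad
\gamma=\inf_{g\in H^1_\perp\setminus\{0\}}\frac{\cQ(g)}{\|g\|^2}.
\end{equation}
This is the quadratic form of~\eqref{eq:FP} linearized at $u=1$ among densities with uniform marginal. It does not change when a function of $x$ is added to $g$.

The counterpart of $\gamma$ for functions $k=(k_i(x))_i$ of the reaction coordinate and the channel is
\begin{equation}\label{eq:vartheta}
\vartheta=\inf_k\frac{\int_{\T^d}\Var_q(\nabla k)\,dx+2\lambda\int_S\Var_q(k)\,dx}{\int_{\T^d}\Var_q(k)\,dx},
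\qquad \Var_q(k)=\sum_{i<j}q_iq_j|k_i-k_j|^2 .
\end{equation}
It is positive by the Poincar\'e inequality on $\T^d$, and infinite when there is one channel. For two channels and $d=1$, it is the first eigenvalue of a Sturm--Liouville problem for $k_0-k_1$.

When $d=1$ we also cut the circle at one point. We denote by $\gamma_0\le\gamma$ the infimum~\eqref{eq:gamma} over functions on $(0,1)\times\cZ$ with no periodicity condition, and by $\theta_0$ the spectral gap $\inf\cE(g)/\Var_\mu(g)$ on that same domain.

\subsection{Main results}

\begin{theorem}\label{th:rate}
Assume [H1]--[H3]. In both models and for every $d\ge1$, we have $\gamma>0$ and the following.
\begin{enumerate}
\item[i)] For every regular solution and every $r<\min\{\gamma,\rho_*\}$, there is $K$ such that
$$E(t)\le K\exp\big(-2\min\{r,4\pi^2\}\,t\big)\qquad\text{for all }t\ge0.$$
A bound of the same form holds for $\|u(t)-1\|^2_{L^1(\mu)}$ and, when $t\ge1$, for $\int|\Gamma_t-\nabla A|^2dx$.
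\item[ii)] Every probability density in $L^2$ with a positive $C^1$ marginal is the initial value of an $L^2$ solution. Every $L^2$ solution is regular and satisfies, for some $K$,
$$\sqrt{E(t)}\le\|u(t)-1\|\le K\exp\big(-\min\{\gamma,4\pi^2\}\,t\big),$$
with an additional factor $1+t$ if $\gamma=4\pi^2$.
\item[iii)] This rate is optimal. There are initial densities with uniform marginal, arbitrarily close to $1$ in $L^\infty$, from which every $L^2$ solution satisfies
$\|u(t)-1\|_{L^1(\mu)}\ge c\,e^{-\gamma t}$ for all $t\ge0$ and some $c>0$. The same lower bound holds with $4\pi^2$ in place of $\gamma$ whenever $\ub(0)$ has a non-zero Fourier coefficient of order one.
\end{enumerate}
\end{theorem}

To compare with~\cite{LM}, take the bi-channel model with $d=1$ and $R>0$. Let $\theta$ be the infimum of $\cE(k)/\Var_\mu(k)$ over functions of $(x,i)$, and let $\theta_{\min}=8R^2e^B\sup\ub(0)$. Hypothesis [H4] of~\cite{LM} is $\theta>\theta_{\min}$. Under it, their Theorem~1 gives the bound in i) for $r<\Lambda(\theta)$, where $\Lambda(\theta)$ is the smaller root of
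\begin{equation}\label{eq:Lambda}
(\rho-\Lambda)(\theta/2-\Lambda)=\rho\,\theta_{\min}/2 .
\end{equation}

\begin{theorem}\label{th:gap}
Assume [H1]--[H3].
\begin{enumerate}
\item[i)] In both models,
$$\frac1\gamma\le\frac1\rho+\frac{2+M^2/\rho^2}{\vartheta}.$$
In the bi-channel model, moreover, $\gamma\le\vartheta$.
\item[ii)] If $d=1$, then $\gamma_0\ge\theta_0$ and $1/\gamma_0\le1/\rho+(2+M^2/\rho^2)\,\tau$, where $\tau=0$ for one channel and otherwise
$$\tau=\max_{i\ne j}\ \int_\T q_iq_j\,dx\,\left(\int_\T\frac{dx}{q_iq_j}+\frac1{2\lambda\int_Sq_iq_j\,dx}\right).$$
\item[iii)] Whenever hypothesis [H4] of~\cite{LM} holds, $\min\{\gamma,\rho_*\}>\Lambda(\theta)$.
\end{enumerate}
\end{theorem}

With a single channel, i) gives $\gamma\ge\rho$, so Theorem~\ref{th:rate} also contains the rate obtained for~\eqref{eq:abf} in~\cite{LRS,LMM}.

The constants $K$ in Theorem~\ref{th:rate} are not explicit, so that theorem does not exclude a long transient. The next result bounds the transient when $d=1$.

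\begin{theorem}\label{th:explicit}
Assume [H1]--[H3] and $d=1$, and define $\kappa>0$ by
$$\frac1\kappa=4(1+BC^2)\left(\frac1\rho+\frac{B+2}{2\gamma_0}\right)+\frac{4BM^2}{\rho^2}.$$
In both models, every regular solution satisfies
$$E(t)\le9\,(1+R^2)\,e^{-\min\{\kappa,4\pi^2\}t}\,E(0)\qquad\text{for all }t\ge0.$$
If $\ub(0)=1$, then $E(t)\le e^{-2\kappa t}E(0)$.
\end{theorem}

\begin{remark}
We do not treat curved reaction coordinates or the projected variants of~\cite{AL,LMM}, and we have no explicit $\kappa$ for $d\ge2$. For initial conditions outside $L^2$ the term $\rho_*$ cannot be dropped, as the third example below shows, but we do not prove that it is attained for every potential.
\end{remark}

\subsection{Three examples}

In this section $d=1$ and $\cY=\R$.

\paragraph{The original dynamics with a growing barrier.}
Let $a\ge0$ be a non-zero smooth function on $\T$ that vanishes on an interval $S$. For $\beta\ge1$, define $V$ by
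$$e^{-V(x,y)}=\tfrac12\big(e^{-\beta(y-a(x))^2/2}+e^{-\beta(y+a(x))^2/2}\big).$$
Where $a(x)>0$, the LSI constant of $\mu_x$ is exponentially small in $\beta$, and hence so is the rate of~\cite{LRS}. Take the channels $\{y>0\}$ and $\{y<0\}$. Then $q_i=1/2$, $C=0$ and $2\lambda=\beta$. In each channel $e^{-V}$ is within a factor $2$ of a multiple of a Gaussian of variance $1/\beta$. The Bakry--\'Emery and Holley--Stroock criteria~\cite{BGL} therefore give $\rho=\beta/2$. Since $\partial_yV=\beta y-\beta a\tanh(\beta ay)$, we can take $M=2\beta\|a'\|_\infty$. Thus $M/\rho=4\|a'\|_\infty$ and $\tau=1+1/(\beta|S|)$. It follows that $\gamma$ and $\kappa$ are bounded below \emph{uniformly in $\beta$}, although the barrier has height of order $\beta$.

\paragraph{The rate is not governed by $\theta$.}
In the bi-channel model, take $V_i=y^2/2-\ln q_i(x)$ with $q_0=1-q_1=(1+e^{-L\ell(x)})^{-1}$ and $L\ge1$. Here $\ell$ is smooth and vanishes on an interval $S$. Along the complementary arc it moves monotonically from each of the values $0,1,0,-1,0$ to the next, and it is constant on an interval at each of the three intermediate values. Then $\rho=1$ and $M=0$.

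In~\eqref{eq:vartheta}, let $k_0-k_1$ be $0$ on $S$ and $1$ on the middle plateau, and let it vary only where $|\ell|=1$. This gives $\gamma\le\vartheta=O(e^{-L})$.

On the other hand, $\theta$ is bounded below uniformly in $L$. Indeed, on each of the two arcs leading from $S$ to a minimum point of $q_i$, the weight $\omega=\min\{q_i,1/2\}$ is non-increasing and within a factor $2$ of $q_i$. For such a weight on an interval $[0,l]$ with $l\le1$, Cauchy--Schwarz gives $\int\omega|k-k(0)|^2\le\int\omega|k'|^2$. On $S$, both $k_0$ and $k_1$ are within $O(\cE(k)^{1/2})$ of a common constant. Hence $\Var_\mu(k)=O(\cE(k))$ uniformly in $L$.

So ABF on the circle can be exponentially slower than the dynamics biased by the exact free energy. In particular, no rate depending only on $\theta$, $\rho$, $\lambda$, $S$ and $M$ is possible, and the cut in the inequality $\gamma_0\ge\theta_0$ is needed.

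\paragraph{Heavy tails.}
Take the original dynamics with $V=y^2/2+\sqrt{1+y^2}$, so that $\Gamma_t=0$. Since $V''>1$ and the infimum~\eqref{eq:gamma} is attained, the Brascamp--Lieb inequality gives $\gamma>1$. Also $\rho_*\ge1$. Let $X_0$ be uniform, and let $Y_0$ be independent of it with density proportional to $(2+|y|)^{-3}\ln^{-2}(2+|y|)$. Then $E(0)<\infty$. The variable $Y_t-e^{-t}Y_0$ is within distance $1$ of a centred Gaussian independent of $Y_0$. Therefore
$$\mathbb P(|Y_t|>t)\ge\tfrac12\,\mathbb P\big(|Y_0|>(t+1)e^t\big)=e^{-(2+o(1))t},$$
while $\mu(|y|>t)=O(e^{-t^2/2})$. The entropy dominates the squared Hellinger distance, so $E(t)\ge e^{-(2+o(1))t}$. Here the rate in Theorem~\ref{th:rate}~i) is exactly $\rho_*=1<\gamma$.

\section{Proof of the main results}\label{sec:proof}

Hypotheses [H1]--[H3] are in force throughout, and $K$ denotes a constant that may change from line to line. We use the following standard facts~\cite{BGL,BG}. If $\nu$ satisfies LSI($\rho$), then it has Gaussian tails, $\rho\Var_\nu(g)\le\nu(|\nabla_yg|^2)$, and
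\begin{equation}\label{eq:T1}
|\nu'(\phi)-\nu(\phi)|\le\mathrm{Lip}(\phi)\sqrt{2H(\nu'|\nu)/\rho}
\end{equation}
for every probability measure $\nu'$, where $H$ is the relative entropy. For any probability measure $\nu$, Rothaus' lemma~\cite{Ro} states that
\begin{equation}\label{eq:rothaus}
\Ent_\nu(g^2)\le\Ent_\nu\big((g-\nu(g))^2\big)+2\Var_\nu(g).
\end{equation}

\subsection{Preliminary estimates}

By [H2], $|\nabla_xV|\le K(1+|y|)$, so $|V(x,z)-V(0,z)|\le K(1+|y|)$. The measure $\mu_x$ at $x=0$ has Gaussian tails by [H3]. It follows that $\sup_x\Pi e^{c|y|^2}<\infty$ for some $c>0$, that $A$ and the $q_i$ are $C^1$, and that $B<\infty$. Moreover $|f|\le K(1+|y|)$ and $\Pi f=0$.

\begin{lemma}\label{lem:fibre}
Fix $x$. Let $v=s^2$ be a probability density with respect to $\mu_x$, and set $e=\Pi(v\ln v)$ and $j=4\Pi|\nabla_ys|^2$. Then
\begin{gather}
e\le\frac j{2\rho}+B,\qquad e\le\frac j{2\rho}+(B+2)\Var_{\mu_x}(s),\label{eq:fib1}\\
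|\Pi(fv)|\le R\sqrt{2e},\qquad|\Pi(fv)|\le C\sqrt{2e}+\frac M\rho\sqrt j .\label{eq:fib2}
\end{gather}
Moreover $|\Pi(fg)|^2\le R^2\,\Pi g^2$ for every $g$.
\end{lemma}

\begin{pf}
Let $\tilde q_i$ be the mass of $\cZ_i$ under $v\mu_x$, and $\nu_i$ the corresponding conditioned measure. Then $e=H(\tilde q|q)+e'$, with $e'=\sum_i\tilde q_iH(\nu_i|\mu_{x,i})$. We have $H(\tilde q|q)\le B$, and $e'\le j/(2\rho)$ by [H3]. This proves the first inequality, which is~\eqref{eq:def} with $r=\rho$ and $B_r=B$. Applying it to $s-\Pi s$ and using~\eqref{eq:rothaus} gives the second. Next,
$$\Pi(fv)=\sum_i(\tilde q_i-q_i)\,\mu_{x,i}(\nabla_xV)+\sum_i\tilde q_i\,(\nu_i-\mu_{x,i})(\nabla_xV).$$
By the Csisz\'ar--Kullback inequality and~\eqref{eq:T1}, its norm is at most $C\sqrt{2e}+M\sqrt{2e'/\rho}$. Since $e'\le\min\{e,j/(2\rho)\}$, we obtain~\eqref{eq:fib2}. Finally, for a unit vector $\omega$, conditioning on the channel gives $\Var_{\mu_x}(\omega\cdot\nabla_xV)\le C^2+M^2/\rho\le R^2$.
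\end{pf}

From now on $p=d+2$ and $\alpha=d/p<1$.

\begin{lemma}\label{lem:sob}
The embedding $H^1\subset L^2$ is compact. For $g\in H^1$ and $b\in L^p(\T^d)$,
\begin{gather}
\nabla\Pi g=\Pi\nabla_xg-\Pi(fg),\qquad\nabla\Pi g^2=2\Pi(g\nabla_xg)-\Pi(fg^2),\label{eq:comm}\\
\|bg\|\le K\|b\|_{L^p}\|g\|^{1-\alpha}\|g\|_{H^1}^\alpha .\label{eq:GN}
\end{gather}
\end{lemma}

\begin{pf}
The variational formula for the entropy gives $c\,\Pi(|y|^2g^2)\le\Ent_{\mu_x}(g^2)+\Pi g^2\ln\Pi e^{c|y|^2}$. Together with~\eqref{eq:def}, this yields $\|(1+|y|)g\|\le K\|g\|_{H^1}$. Compactness follows from this tail bound and Rellich's theorem.

The identities~\eqref{eq:comm} are clear for smooth compactly supported $g$, and they extend by density because $\|fg\|\le K\|g\|_{H^1}$. The second one shows that $G=(\Pi g^2)^{1/2}$ satisfies $\|G\|_{H^1(\T^d)}\le K\|g\|_{H^1}$. Now $\|bg\|\le\|b\|_{L^p}\|G\|_{L^{2+4/d}}$, and~\eqref{eq:GN} follows from the Gagliardo--Nirenberg inequality on $\T^d$.
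\end{pf}

\begin{lemma}\label{lem:gamma}
The infimum $\gamma$ is positive and attained, and $\|g\|^2_{H^1}\le K\cQ(g)$ on $H^1_\perp$.
\end{lemma}

\begin{pf}
For $g\in H^1_\perp$, \eqref{eq:comm} gives $\Pi\nabla_xg=\Pi(fg)$, so
\begin{equation}\label{eq:QE}
\cQ(g)=\cE(g)-\|\Pi(fg)\|^2\ge\cE(g)-R^2\|g\|^2.
\end{equation}
By compactness the infimum is attained. Suppose that $\cQ(g)=0$. Then $g$ does not depend on $y$. In the bi-channel model we also have $\nabla(g_0-g_1)=0$ and $g_0=g_1$ on $S$, so $g_0=g_1$. In both models, then, $g=\Pi g=0$. Hence $\gamma>0$, and the last claim follows from~\eqref{eq:QE}.
\end{pf}

\subsection{The dissipation of $E_m$}

Let $\cV$ be the set of $v=s^2$ with $s\in H^1$, $s\ge0$ and $\Pi v=1$. For $v\in\cV$, define the functions of $x$
$$b_v=\Pi(fv),\qquad e_v=\Pi(v\ln v),\qquad D_v=\Pi|2\nabla_xs-b_vs|^2+4\Pi|\nabla_ys|^2+2\lambda\mathbf 1_S\,\Pi|s_0-s_1|^2,$$
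where the last term is absent for the original dynamics. Set $\sH(v)=\int e_v\,dx$ and $\sD(v)=\int D_v\,dx$. By~\eqref{eq:comm}, $b_v=2\Pi(s\nabla_xs)$. Together with~\eqref{eq:fib2}, this gives
\begin{equation}\label{eq:DE}
4\cE(s)=\sD(v)+\|b_v\|^2,\qquad\|b_v\|^2\le2R^2\,\sH(v).
\end{equation}

\begin{lemma}\label{lem:diss}
Consider a regular solution, and let $F=\int|\nabla\ub|^2/\ub\,dx=-dE_M/dt$ and $\chi=\min\ub/\max\ub$. At almost every time at which $\sD(v)\ge2r\,\sH(v)$, with $r\ge0$, we have
\begin{equation}\label{eq:ode}
\frac{dE_m}{dt}\le-2r\chi\,E_m+R\sqrt{2FE_m}.
\end{equation}
\end{lemma}

\begin{pf}
For $t>0$ the marginal $\ub$ is smooth and positive, so $v\in\cV$ and $b=b_v$ for almost every $t$. With $a=\nabla\ub/\ub$, we have $2\nabla_x\sqrt u=\sqrt{\ub}\,(2\nabla_xs+as)$. Since $\Pi\big(s(2\nabla_xs-bs)\big)=0$,
$$4\Pi|\nabla_x\sqrt u|^2=\ub\,\big(\Pi|2\nabla_xs-bs|^2+|a+b|^2\big),\qquad\Pi\nabla_xu=\ub\,(a+b).$$
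Inserting this in~\eqref{eq:reg} and subtracting $dE_M/dt=-\int\ub|a|^2dx$ gives
$$\frac{dE_m}{dt}\le-\int\ub\,D_v\,dx-\int\ub\,a\cdot b\,dx .$$
The first integral is at least $2r\min\ub\;\sH(v)\ge2r\chi E_m$. The second is at most $R\sqrt{2FE_m}$ in absolute value, by~\eqref{eq:fib2}.
\end{pf}

\subsection{Controlling $E_m$ by its dissipation}

We first identify the constant in the inequality between $\sH$ and $\sD$ near equilibrium. A density of small entropy consists of a small perturbation of $1$, which is controlled by $\gamma$, and of large values on a small set, which are controlled by $\rho_*$.

\begin{lemma}\label{lem:local}
For every $r<\min\{\gamma,\rho_*\}$ there is $\delta>0$ such that $\sD(v)\ge2r\,\sH(v)$ for all $v\in\cV$ with $\sH(v)\le\delta$.
\end{lemma}

\begin{pf}
Fix $r'>r$ for which~\eqref{eq:def} holds. If the claim fails, there are $v_n=s_n^2\in\cV$ with $0<\eps_n^2:=\sH(v_n)\to0$ and $\sD(v_n)<2r\eps_n^2$. We have $\sH(v)=\int\Phi(s)\,d\mu$, where
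$$\Phi(s)=s^2\ln s^2-s^2+1\ge(s-1)^2 .$$
Together with~\eqref{eq:DE}, this shows that $\zeta_n=(s_n-1)/\eps_n$ is bounded in $H^1$, and that $\bar b_n=b_{v_n}/(2\eps_n)$ is bounded in $L^2(\T^d)$. Along a subsequence, $\zeta_n\to\zeta$ weakly in $H^1$, strongly in $L^2$ and almost everywhere, $\bar b_n\to\bar b$ weakly, and
$$T_n:=\int_{\{s_n>2\}}|\nabla_y\zeta_n|^2\,d\mu\longrightarrow T .$$
The constraint $\Pi s_n^2=1$ reads $2\Pi\zeta_n=-\eps_n\Pi\zeta_n^2$, so $\zeta\in H^1_\perp$. Note also that $\mu(s_n>2)\le\eps_n^2\to0$.

\emph{The dissipation.} We have
$$\frac{\sD(v_n)}{4\eps_n^2}=\|\nabla_x\zeta_n-\bar b_ns_n\|^2+\|\mathbf 1_{\{s_n\le2\}}\nabla_y\zeta_n\|^2+\cJ(\zeta_n)+T_n .$$
The two vector fields on the right are bounded in $L^2$. They converge weakly to $\nabla_x\zeta-\bar b$ and $\nabla_y\zeta$, because $\bar b_n(s_n-1)\to0$ in $L^1(\mu)$ and $\mu(s_n>2)\to0$. Since $\bar b$ depends only on $x$, $\|\nabla_x\zeta-\bar b\|\ge\|\nabla_x\zeta-\Pi\nabla_x\zeta\|$. By lower semicontinuity,
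\begin{equation}\label{eq:loc1}
r/2\ge\cQ(\zeta)+T\ge\gamma\|\zeta\|^2+T .
\end{equation}

\emph{The entropy.} Let $\Psi(s)=\Phi(s)-(s-2)_+^2\ln\big((s-2)_+^2\big)$. Then $|\Psi(s)|\le K(s-1)^2$ on $[0,\infty)$, and $\Psi(s)/(s-1)^2\to2$ as $s\to1$. Since $\zeta_n^2\to\zeta^2$ in $L^1(\mu)$, dominated convergence gives
$$\eps_n^{-2}\int\Psi(s_n)\,d\mu\to2\|\zeta\|^2 .$$
The function $g_n=(s_n-2)_+$ satisfies $\Pi g_n^2\le1$, so $\Pi(g_n^2\ln g_n^2)\le\Ent_{\mu_x}(g_n^2)$. By~\eqref{eq:def},
$$\eps_n^{-2}\int g_n^2\ln g_n^2\,d\mu\le\frac2{r'}\,T_n+B_{r'}\int_{\{s_n>2\}}\zeta_n^2\,d\mu\longrightarrow\frac{2T}{r'} .$$
Adding the two contributions, we get $1\le2\|\zeta\|^2+2T/r'$. With~\eqref{eq:loc1} this gives $r\ge\min\{\gamma,r'\}$, a contradiction.
\end{pf}

\begin{lemma}\label{lem:global}
There is $r_0>0$ such that $\sD(v)\ge2r_0\,\sH(v)$ for all $v\in\cV$.
\end{lemma}

\begin{pf}
Suppose that $\sD(v_n)/\sH(v_n)\to0$. By~\eqref{eq:fib1}, $\sH\le\sD/(2\rho)+B$, so $\sH(v_n)$ is bounded and $\sD(v_n)\to0$. By~\eqref{eq:DE}, along a subsequence, $s_n\to s$ weakly in $H^1$ and strongly in $L^2$, and $b_{v_n}\to\bar b$ weakly in $L^2(\T^d)$. The limit satisfies
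$$\Pi s^2=1,\qquad\nabla_ys=0,\qquad\cJ(s)=0,\qquad2\nabla_xs=\bar b\,s .$$
For the original dynamics this gives $s=1$. In the bi-channel model, $s_0$ and $s_1$ are bounded functions in $H^1(\T^d)$ with $s_0+s_1\ge1$ and $s_1\nabla s_0=s_0\nabla s_1$. Hence $s_0/(s_0+s_1)$ is constant. It equals $1/2$ on $S$, so again $s=1$.

The second inequality in~\eqref{eq:fib1} now gives $\sH(v_n)\le\sD(v_n)/(2\rho)+(B+2)\|s_n-1\|^2\to0$. This contradicts Lemma~\ref{lem:local}.
\end{pf}

\noindent{\it Proof of Theorem~\ref{th:rate} i):}
By the heat equation, $\chi(t)\to1$, and $E_M+F\le Ke^{-8\pi^2t}$ for $t\ge1$. Lemmas~\ref{lem:diss} and~\ref{lem:global} then show that $E_m(t)\to0$. Hence $\sH(v(t))\le E_m/\min\ub\to0$.

Choose $r_1\in(r,\min\{\gamma,\rho_*\})$ different from $4\pi^2$. We apply Lemma~\ref{lem:local} with a constant slightly larger than $r_1$. For large $t$, \eqref{eq:ode} becomes
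$$\frac{d}{dt}E_m\le-2r_1E_m+Ke^{-4\pi^2t}\sqrt{E_m},$$
and therefore $\sqrt{E_m}\le Ke^{-\min\{r_1,4\pi^2\}t}$. This proves the bound on $E$. The two other bounds follow from the Csisz\'ar--Kullback inequality and from $\int\ub|b|^2dx\le2R^2E_m$.
\hfill$\diamondsuit$

\subsection{Square integrable solutions}

Let $u$ be an $L^2$ solution. Its marginal is bounded below, and Jensen's inequality and~\eqref{eq:fib2} give
\begin{equation}\label{eq:blog}
|b|^2\le2R^2\ln\Pi v^2 .
\end{equation}
Hence $b\in L^\infty_{\rm loc}([0,\infty);L^p)$.

Conversely, let any $b$ in this space be given, and consider the first equation in~\eqref{eq:FP}, which is then linear. By~\eqref{eq:GN} and Young's inequality, its bilinear form is bounded on $H^1$ and satisfies G{\aa}rding's inequality. By Lions' theorem~\cite{LiMa}, it has a unique solution $u[b]\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ for each initial value in $L^2$, and the time derivative of this solution lies in $L^2_{\rm loc}([0,\infty);(H^1)')$. Testing with $1$ and with the negative part $u_-$ shows that probability densities are preserved.

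\begin{lemma}\label{lem:moments}
Let $u(0)\in L^2$ be a probability density. For every $k\ge1$, the moment $\int|f|^k\,u[b]\,d\mu$ is bounded uniformly in $t\ge0$ and in $b$.
\end{lemma}

\begin{pf}
Write $u=u[b]$, and let $g=\E_\mu[u\,|\,y]$ and $w=\nabla_yV-\E_\mu[\nabla_yV\,|\,y]$. The field $w$ is bounded by [H2] and, in the bi-channel model, because $V_0=V_1$ at some value of $x$. Differentiating the conditional expectation gives $\nabla g=\E_\mu[\nabla_yu-wu\,|\,y]$, so $g$ is an admissible test function. It depends only on $y$, so neither $b$ nor $\cJ$ contributes. Since $u\ge0$,
$$\frac d{dt}\|g\|^2=-2\|\nabla g\|^2-2\langle u,w\cdot\nabla g\rangle\le-\|\nabla g\|^2+K\|g\|^2 .$$
By the compactness of $H^1\subset L^2$ (Ehrling's lemma) and $\|g\|_{L^1(\mu)}=1$, the right-hand side is at most $-\|g\|^2+K$. So $\|g\|$ stays bounded. Finally $\int|f|^ku\,d\mu\le K\|(1+|y|)^k\|\,\|g\|$.
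\end{pf}

\begin{lemma}\label{lem:exist}
An $L^2$ solution exists for every initial density as in Theorem~\ref{th:rate}~ii), and every $L^2$ solution is regular.
\end{lemma}

\begin{pf}
It suffices to construct the solution for $t\in[0,1]$ and to iterate. Let $m$ be the solution of the heat equation with initial value $\ub(0)$, and set
$$\Theta(b)=\frac{\Pi(fu[b])}{\max\{\Pi u[b],m\}} .$$
By H\"older's inequality, $|\Theta(b)|^p\le\Pi(|f|^pu[b])/m$. By Lemma~\ref{lem:moments}, $\Theta$ thus takes its values in a fixed closed ball $\mathcal B$ of $L^\infty(0,1;L^p)$. We give $\mathcal B$ the topology of $L^2((0,1)\times\T^d)$, in which it is closed and convex.

By the Aubin--Lions lemma and uniqueness for the linear equation, $b\mapsto u[b]$ is continuous from $\mathcal B$ to $L^2(0,1;L^2)$ and has relatively compact range. If $u[b_n]$ converges in that space, then $\Theta(b_n)$ converges in measure, hence in $L^2$ since $p>2$. So Schauder's theorem provides a fixed point $b=\Theta(b)$.

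For this $b$, testing with functions of $x$ and using~\eqref{eq:comm} shows that $\eta=\Pi u[b]-m$ solves $\partial_t\eta=\Delta\eta+\mathrm{div}(b\,\eta_-)$ with $\eta(0)=0$. Testing with $\eta$ and using~\eqref{eq:GN} gives $\frac d{dt}\|\eta\|^2\le K\|\eta\|^2$. Hence $\eta=0$, and $u[b]$ solves~\eqref{eq:FP}.

For regularity, test with $\ln(u+\delta)$, integrate in time and let $\delta\downarrow0$. The term $\cE(u,\ln(u+\delta))$ converges monotonically, to a limit which is at least $4\cE(\sqrt u)$. The term $\int\frac u{u+\delta}\,b\cdot\nabla_xu\,d\mu$ converges by dominated convergence. This shows that $E$ is locally absolutely continuous and satisfies~\eqref{eq:reg}.
\end{pf}

\subsection{Completing the proof of Theorem~\ref{th:rate}}

Let $u$ be an $L^2$ solution and $h=u-\ub\in H^1_\perp$. For $\varphi\in H^1_\perp$ we have $\Pi\nabla_x\varphi=\Pi(f\varphi)$. Also $\ub\,b=\Pi(fh)$. In view of~\eqref{eq:QE}, equation~\eqref{eq:FP} becomes
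\begin{equation}\label{eq:h}
\langle\partial_th,\varphi\rangle=-\cQ(h,\varphi)-\int\nabla\ub\cdot\Pi(f\varphi)\,dx+\langle h,b\cdot\nabla_x\varphi\rangle .
\end{equation}

\noindent{\it Proof of ii):}
By i), $\|b(t)\|_{L^2}$ decays exponentially. By Lemma~\ref{lem:moments} and $|b|^{2p}\le\Pi(|f|^{2p}u)/\ub$, the norm $\|b(t)\|_{L^{2p}}$ is bounded. By interpolation, $\eps_t=\|b(t)\|_{L^p}$ is bounded and integrable on $[0,\infty)$.

Let $\delta=1/(1+\sup_t\eps_t)$. By~\eqref{eq:GN}, Lemma~\ref{lem:gamma} and Young's inequality,
$$|\langle h,b\cdot\nabla_xh\rangle|\le K\eps_t\|h\|^{1-\alpha}\cQ(h)^{(1+\alpha)/2}\le\delta\eps_t\,\cQ(h)+K\eps_t\|h\|^2 .$$
We take $\varphi=h$ in~\eqref{eq:h} and use $\delta\eps_t\le1$ and $\cQ(h)\ge\gamma\|h\|^2$. This gives
$$\frac12\frac d{dt}\|h\|^2\le-(\gamma-K\eps_t)\|h\|^2+R\,\|\nabla\ub\|\,\|h\| .$$
Since $\|\ub-1\|+\|\nabla\ub\|\le Ke^{-4\pi^2t}$, Gronwall's lemma gives the stated bound on $\|u-1\|$. Finally $E\le\|u-1\|^2$ because $\ln u\le u-1$.
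\hfill$\diamondsuit$

\medskip
\noindent{\it Proof of iii):}
The claim about $4\pi^2$ follows from the heat equation for $\ub$. For the other claim, let $\varphi_1$ be a minimizer in~\eqref{eq:gamma} with $\|\varphi_1\|=1$. Choose a bounded function $\varphi$ with $\Pi\varphi=0$, $\|\varphi\|=1$ and $\|\varphi-\varphi_1\|\le1/16$. Let $u(0)=1+\eps\varphi$, with $\eps>0$ small. Then $\ub=1$ at all times. In the rest of this proof, $K$ does not depend on $\eps$.

By~\eqref{eq:blog}, $|b|^2\le2R^2\ln(1+\Pi h^2)$, so $|b|^p\le K\,\Pi h^2$. With $\sigma=2/p$, \eqref{eq:GN} and Lemma~\ref{lem:gamma} give
$$\|bh\|\le K\|h\|^\sigma\cQ(h)^{1/2},\qquad\frac12\frac d{dt}\|h\|^2\le-(1-K\|h\|^\sigma)\,\cQ(h).$$
For small $\eps$, the second inequality first yields $\|h\|\le\eps e^{-\gamma t/2}$. Inserting this bound back into it, we obtain
$$\|h(t)\|\le2\eps e^{-\gamma t},\qquad\int_t^{t+1}\cQ(h)\le\|h(t)\|^2 .$$
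Hence $\int_t^{t+1}\|bh\|\le K(\eps e^{-\gamma t})^{1+\sigma}$, and summing over unit intervals gives $\int_0^\infty e^{\gamma t}\|bh\|\,dt\le K\eps^{1+\sigma}$.

Now test~\eqref{eq:h} with $\varphi_1$. Since $\cQ(h,\varphi_1)=\gamma\langle h,\varphi_1\rangle$,
$$\big|e^{\gamma t}\langle h(t),\varphi_1\rangle-\eps\langle\varphi,\varphi_1\rangle\big|\le\|\nabla_x\varphi_1\|\int_0^\infty e^{\gamma t'}\|bh\|\,dt'\le K\eps^{1+\sigma}.$$
As $\langle\varphi,\varphi_1\rangle\ge15/16$, we get $\langle h,\varphi_1\rangle\ge\frac12\eps e^{-\gamma t}$ for small $\eps$. Therefore
$$\|\varphi\|_\infty\|h\|_{L^1(\mu)}\ge\langle h,\varphi_1\rangle-\tfrac1{16}\|h\|\ge\tfrac38\,\eps e^{-\gamma t},$$
which completes the proof of Theorem~\ref{th:rate}.
\hfill$\diamondsuit$

\subsection{Controlling $\gamma$: proof of Theorem~\ref{th:gap}}

Let $g\in H^1_\perp$ with $\|g\|=1$. We write $\cQ(g)=\cQ_x+\cQ_y+\cJ$ for the three terms in~\eqref{eq:gamma}. Let $k_i(x)=\mu_{x,i}(g)$ and $a=\|k\|^2=\int\Var_q(k)\,dx$. The Poincar\'e inequality in each channel gives
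\begin{equation}\label{eq:perp}
1-a=\|g-k\|^2\le\cQ_y/\rho .
\end{equation}
Differentiating $k_i$, and using [H2] and the same Poincar\'e inequality,
\begin{equation}\label{eq:dk}
\nabla k_i=\mu_{x,i}(\nabla_xg)-c_i,\qquad c_i=\Cov_{\mu_{x,i}}(\nabla_xV,g),\qquad\int\sum_iq_i|c_i|^2dx\le\frac{M^2}\rho(1-a).
\end{equation}

\noindent{\it Proof of i):}
The variance over channels of $\mu_{x,i}(\nabla_xg)$ is at most $\Var_{\mu_x}(\nabla_xg)$. So~\eqref{eq:perp} and~\eqref{eq:dk} give
$$\int\Var_q(\nabla k)\,dx\le\Big(\sqrt{\cQ_x}+\frac M\rho\sqrt{\cQ_y}\Big)^2\le\Big(1+\frac{M^2}{\rho^2}\Big)(\cQ_x+\cQ_y).$$
By [H1], the quantity $2\lambda\int_S\Var_q(k)\,dx$ is at most $\cQ_y$ for the original dynamics. In the bi-channel model it equals $\frac\lambda2\int_S|k_0-k_1|^2dx\le\cJ$. Hence $\vartheta a\le(2+M^2/\rho^2)\cQ(g)$, and adding~\eqref{eq:perp} gives the lower bound on $\gamma$.

In the bi-channel model, for any $k$, the function $k-\Pi k$ belongs to $H^1_\perp$, and its Rayleigh quotient is the one in~\eqref{eq:vartheta}. Thus $\gamma\le\vartheta$.

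\medskip
\noindent{\it Proof of ii):}
The argument above does not use periodicity. It therefore bounds $\gamma_0$ in terms of the infimum~\eqref{eq:vartheta} over non-periodic $k$, and we must show that this infimum is at least $1/\tau$. Fix $i\ne j$, and let $w=k_i-k_j$ and $\omega=q_iq_j$. By Cauchy--Schwarz,
$$\sup|w|^2\le\left(\int_0^1|w'|+\frac{\int_S\omega|w|}{\int_S\omega}\right)^2\le\left(\int_0^1\frac1\omega+\frac1{2\lambda\int_S\omega}\right)\left(\int_0^1\omega|w'|^2+2\lambda\int_S\omega w^2\right).$$
Multiplying by $\int\omega$ and summing over $i<j$ gives the claim.

Next, for $g$ on $(0,1)\times\cZ$ with $\Pi g=0$, let $\phi(x)=-\int_0^x\Pi\partial_xg$. Then
$$\cQ(g)=\cE(g+\phi)\ge\theta_0\Var_\mu(g+\phi)\ge\theta_0\|g\|^2,$$
so $\gamma_0\ge\theta_0$.

\medskip
\noindent{\it Proof of iii):}
We have $\|\partial_xg\|^2=\cQ_x+\|\Pi(fg)\|^2\le\cQ_x+R^2$ and $\cJ(k)\le\cJ(g)$. By~\eqref{eq:dk},
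$$\theta a\le\cE(k)\le2\|\partial_xg\|^2+2R^2+\cJ\le2(\cQ_x+\cJ)+\theta_{\min},$$
since $4R^2\le\theta_{\min}$. With~\eqref{eq:perp}, this gives $\cQ(g)\ge\rho(1-a)+\frac12(\theta a-\theta_{\min})_+$. Minimizing over $a\in[0,1]$,
$$\gamma\ge\min\Big\{\rho\Big(1-\frac{\theta_{\min}}\theta\Big),\ \frac{\theta-\theta_{\min}}2\Big\}.$$
Under [H4] we have $0<\Lambda<\min\{\rho,\theta/2\}$. Then~\eqref{eq:Lambda} implies $\rho-\Lambda>\rho\,\theta_{\min}/\theta$ and $\theta/2-\Lambda>\theta_{\min}/2$. Hence $\gamma>\Lambda$, and also $\rho_*\ge\rho>\Lambda$.
\hfill$\diamondsuit$

\subsection{Explicit constants: proof of Theorem~\ref{th:explicit}}

On the cut circle the force error $b_v$ is a gradient, so it can be absorbed into a weight. This gives a quantitative version of Lemma~\ref{lem:global}.

\begin{lemma}\label{lem:kappa}
If $d=1$, then $\sD(v)\ge2\kappa\,\sH(v)$ for all $v\in\cV$.
\end{lemma}

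\begin{pf}
Write $\sD=\sD(v)$. Let $N$ be the positive function on $[0,1]$ such that $N'=-b_vN$ and $\max N=1$, and let $g=\sqrt N\,s$. Then $2\partial_xg=\sqrt N\,(2\partial_xs-b_vs)$, so $4\cE(g)=\int ND_v\,dx\le\sD$. By the definition of $\gamma_0$,
$$\int N\,\Var_{\mu_x}(s)\,dx=\|g-\Pi g\|^2\le\frac{\cQ(g)}{\gamma_0}\le\frac{\cE(g)}{\gamma_0}\le\frac\sD{4\gamma_0}.$$
The second inequalities in~\eqref{eq:fib1} and~\eqref{eq:fib2} now give
\begin{equation}\label{eq:N}
\int Ne_v\,dx\le\frac\sD{2\kappa_0},\qquad\int Nb_v^2\,dx\le\Xi\,\sD,
\end{equation}
where
$$\frac1{\kappa_0}=\frac1\rho+\frac{B+2}{2\gamma_0},\qquad\Xi=\frac{2C^2}{\kappa_0}+\frac{2M^2}{\rho^2}.$$
Since $(\sqrt N)'=-\frac12b_v\sqrt N$, the oscillation of $\sqrt N$ is at most $\frac12\sqrt{\Xi\sD}$.

If $\Xi\sD\le1$, then $N\ge1/4$, and~\eqref{eq:N} gives $\sH(v)\le2\sD/\kappa_0$. If $\Xi\sD>1$, the first inequality in~\eqref{eq:fib1} gives $\sH(v)\le\sD/(2\rho)+B\le\big(1/(2\rho)+B\Xi\big)\sD$. In both cases $\sH(v)\le(2/\kappa_0+B\Xi)\sD=\sD/(2\kappa)$.
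\end{pf}

We can now prove Theorem~\ref{th:explicit}. If $\ub(0)=1$, then $\chi=1$ and $F=0$, and the claim follows from~\eqref{eq:ode} with $r=\kappa$.

In general, let $\sigma=\min\{\kappa,4\pi^2\}$. For $t\ge1/20$, the Fourier series of $\ub$ gives
$$|\ub-1|\le2\sum_{n\ge1}e^{-\pi^2n^2/5}<\tfrac13,$$
so $\chi\ge1/2$. We use~\eqref{eq:ode} with $r=0$ before time $1/20$, and with $r=\kappa$ afterwards. This yields
$$\sqrt{E_m(t)}\le e^{\sigma/40}e^{-\sigma t/2}\left(\sqrt{E_m(0)}+\frac R{\sqrt2}\int_0^\infty e^{\sigma t'/2}\sqrt{F(t')}\,dt'\right).$$
The LSI on $\T$ has constant $4\pi^2$~\cite{BGL}, so $E_M(t)\le e^{-8\pi^2t}E_M(0)$. Since $F=-dE_M/dt$, an integration by parts gives $\int_0^\infty e^{6\pi^2t}F\,dt\le4E_M(0)$. By Cauchy--Schwarz, the integral in the last display is then at most $\sqrt{2E_M(0)}/\pi$. Therefore
$$E_m(t)\le e^{\pi^2/5}\,(1+R^2/\pi^2)\,e^{-\sigma t}E(0).$$
As $e^{\pi^2/5}<8$ and $E_M(t)\le e^{-\sigma t}E(0)$, the theorem follows.
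\hfill$\diamondsuit$

\end{document}
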